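\documentclass[aps,prd,amsmath,preprint]{revtex4-1}
\usepackage{amssymb,bm}
\newcommand{\Fpi}{F_2^\pi}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Pion structure function from leading neutron electroproduction
without a parametrized pion flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the pion structure function $\Fpi$ that hold for an
infinite-dimensional class of $\pi NN$ vertices and absorptive
corrections. For one-pion exchange in this class, the neutron transverse
momentum spectrum, weighted by $m_\pi^2-t$, is a pole term proportional to
$\Fpi$ plus the Fourier transform of a positive measure. It follows that
$\Fpi$ is the supremum of a family of integrals of the measured spectrum.
The H1 and ZEUS yields give a lower bound in closed form that needs no
cutoff, absorption parameter or $\bar d-\bar u$ input. Evaluated on a
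published fit to these data, it reaches 95\% of the fitted $\Fpi$. An upper
bound is impossible without limits on the absorption. Given such limits on
the absorption and the vertex, five values of the spectrum at pion momentum
fraction $y=0.05$ confine the model dependence to a band of width 3\%, with
experimental errors amplified by at most about 17.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Chew and Low \cite{CL}, the pions that surround the
nucleon have served as a substitute for a pion target. Sullivan
\cite{Sullivan} carried the idea over to deep-inelastic scattering (DIS),
and the measurements of $ep\to enX$ by ZEUS \cite{ZEUS} and H1 \cite{H1}
remain the main source of information on the pion at small parton momentum
fractions $x_\pi$. These experiments measure the product of $\Fpi$ and a
pion flux, so the normalization of $\Fpi$ is only as reliable as the flux.

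McKenney {\it et al.} \cite{MSMJ} addressed this problem by fitting the
HERA data together with the $\bar d-\bar u$ asymmetry. Across several
one-parameter form factors their $\Fpi$ varied by 20\%--25\%, the best fit
giving the smallest value. The JAM Collaboration subsequently combined the
HERA and pion-induced Drell-Yan data in global QCD fits
\cite{JAM18,JAM21}, the latest of which, by Yang {\it et al.}
\cite{JAM26}, compares five form factors. Kotz {\it et al.} \cite{Fanto}
used a fixed flux with an assigned uncertainty, while Chang {\it et al.}
\cite{Chang} added target fragmentation to pion exchange. Each of these
studies assumes a functional form for the flux, and none includes an
explicit absorption factor.

Absorption has been calculated in specific models
\cite{NSZ,DP,KMR,KPPS}. Nikolaev {\it et al.} \cite{NSZ} estimated that it
adds an uncertainty of up to 20\%. They also tested a polynomial
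extrapolation to the pion pole, and judged it too delicate for a model
independent extraction. To our knowledge, no existing extraction has an
error bound proved for a nonparametric class of vertices and absorption
profiles.

In this paper we obtain such bounds. The absorption model \cite{GJ}, its
multichannel form \cite{GW}, and the effect of absorption on Chew-Low
extrapolations \cite{KR,Williams} are classical, and Fourier positivity has
been used to constrain dipole amplitudes \cite{GP}. The new element is a
positivity property of the absorbed spectrum, Eq.~(\ref{eq:rep}), from
which the bounds (\ref{eq:sup}), (\ref{eq:two}) and (\ref{eq:band}) follow.

In Sec.~\ref{sec:ope} we define the class of models, and in
Sec.~\ref{sec:pos} we prove the positivity property. Its consequences for
the HERA data are derived in Sec.~\ref{sec:HERA}, and those for spectra
resolved in transverse momentum in Sec.~\ref{sec:TDIS}.
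Section~\ref{sec:end} summarizes the results and their limitations. We
perform no new fit: all numbers are evaluations of the formulas given, with
$M=0.939$~GeV, $m_\pi=0.1396$~GeV, $g_A=1.267$ and $f_\pi=93$~MeV.

\section{Pion exchange with absorption}
\label{sec:ope}

\subsection{Amplitudes in transverse space}

We work at fixed $x_\pi$, $Q^2$ and pion light-cone fraction $0<y<1$. For a
neutron of transverse momentum $k$, define
\begin{equation}
u=k^2,\quad a=y^2M^2,\quad \delta=(1-y)m_\pi^2,\quad \eps^2=a+\delta,\quad
z=u+\eps^2 .
\end{equation}
Then $z=(1-y)(m_\pi^2-t)$, so the pion pole is at $z=0$, and $t=0$ is at
$u=-a$. The measured quantity is the reduced spectrum $\Sigma$,
\begin{equation}
\frac{dF_2^{\rm LN(3)}}{du}
=2y\Big(\frac{g_AM}{4\pi f_\pi}\Big)^2\,\Sigma(u).
\label{eq:Sigma}
\end{equation}
Without absorption, $\Sigma=\Fpi\,(u+a)V^2(z)/z^2$ \cite{MSMJ}. The vertex
function $V$ includes any off-shell dependence of the structure function,
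and $V(0)=1$. It defines a source $v$ and a pion field $\phi$ at transverse
pion--neutron separation $b$,
\begin{equation}
V=\int_0^\infty\! db\,b\,J_0(kb)\,v,\qquad
\frac Vz=\int_0^\infty\! db\,b\,J_0(kb)\,\phi,\qquad
(\eps^2-\nabla^2)\phi=v .
\label{eq:phi}
\end{equation}
Absorption multiplies the helicity nonflip and flip amplitudes by a
survival amplitude $S(b)$ \cite{GJ,KPPS}, giving
\begin{gather}
A_0=\int_0^\infty\! db\,b\,J_0(kb)\,\phi S,\qquad
A_1=-\int_0^\infty\! db\,b\,\frac{J_1(kb)}{k}\,\phi' S,\nonumber\\
\Sigma(u)=\Fpi\,\big\langle aA_0^2+uA_1^2\big\rangle .
\label{eq:model}
\end{gather}
The brackets denote a probability average over finitely many diffractive
eigenchannels \cite{GW}, each with its own $S$. The framework of
Refs.~\cite{MSMJ,JAM18,JAM21,JAM26} is the case $S=1$.

\subsection{Vertex and absorption profiles}

We assume Eq.~(\ref{eq:model}) and three conditions, for some $\kappa>0$.
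\begin{enumerate}
\item[(i)] The source $v$ is nonnegative, nonincreasing and
$O(e^{-(\eps+\kappa)b})$ at large $b$. A point source, for which
$\phi=K_0(\eps b)$, is allowed.
\item[(ii)] Each $S$ is nonnegative, nondecreasing and continuously
differentiable, and $\Gamma\equiv1-S=O(e^{-\kappa b})$.
\item[(iii)] Each $S$ satisfies $yM\phi S'\le vS-\phi'S'$.
\end{enumerate}
Both $v$ and $S$ may depend arbitrarily on $y$, $x_\pi$ and $Q^2$.
Appendix~\ref{app:field} shows that
\begin{equation}
0\le\phi\le K_0(\eps b),\qquad 0\le-\phi'\le\eps K_1(\eps b),\qquad
yM\phi+\phi'\le\frac{yM}{\eps}\int_b^\infty\! ds\,v(s).
\label{eq:field}
\end{equation}
Thus (iii) only excludes a sharp absorbing edge inside the source. It holds
automatically for a point source, or if $S=1$.

Condition (i) holds for $V=e^{-\alpha z}$, whose source is Gaussian. This
covers the $t$-dependent exponential, with $\alpha=1/[(1-y)\Lambda^2]$, and
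the $s$-dependent exponential, with $\alpha=1/[y(1-y)\Lambda^2]$. A Regge
factor normalized at the pole adds $\alpha'_\pi\ln(1/y)/(1-y)$ to $\alpha$.
The condition also holds for the monopole $V=1/(1+\alpha z)$, with
$\alpha=1/[(1-y)(\Lambda^2-m_\pi^2)]$ and
$v\propto K_0(b\sqrt{\eps^2+1/\alpha})$. The sharp cutoff and the
Pauli-Villars form used in Ref.~\cite{MSMJ} are not covered.

The Gaussian and monopole sources both obey
$\int_b^\infty ds\,v\le\sqrt{\pi\alpha}\,v(b)$. For them (iii) follows from
$S'/S\le\eps/(yM\sqrt{\pi\alpha})$, and this limit exceeds 0.35~GeV for
$y\le0.15$ and $\alpha\le4.5$~GeV$^{-2}$. By comparison, the profile
$\Gamma=Ce^{-b^2/2B}$ has $S'/S\le C/\sqrt{2B(1-C)}$. This is 0.20~GeV for
the typical $\pi N$ values $B=9$~GeV$^{-2}$ and $\sigma=4\pi BC=25$~mb.

\section{Constraints from positivity}
\label{sec:pos}

\subsection{Representation of the spectrum}

Call a function of $u$ {\it positive definite} if it equals
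$\int d\mu(\rho)\,J_0(k\rho)$ for a finite measure $\mu\ge0$. With
$\rho^2=b^2+b'^2-2bb'\cos\theta$, the Bessel addition theorem gives
\begin{equation}
J_m(kb)J_m(kb')=\int_0^\pi\frac{d\theta}{\pi}\,\cos(m\theta)\,J_0(k\rho).
\label{eq:add}
\end{equation}
The case $m=0$ shows that products of positive definite functions are
positive definite. Note also that $bJ_1(kb)/k=\int_0^b ds\,sJ_0(ks)$ is
positive definite.

In each channel, integration by parts and Eq.~(\ref{eq:phi}) give
\begin{subequations}
\label{eq:EDX}
\begin{align}
E&\equiv uA_1+\eps^2A_0=\int db\,b\,J_0(kb)\,\big(vS-\phi'S'\big),\\
\Delta&\equiv A_1-A_0=\int db\,b\,\frac{J_1(kb)}{k}\,\phi S',\\
X&\equiv\frac1z-A_1
=\int db\,b\,\frac{J_1(kb)}{k}\,\big(\eps K_1(\eps b)+\phi'S\big).
\end{align}
\end{subequations}
All three weights are nonnegative by Eq.~(\ref{eq:field}). Hence $E$,
$\Delta$, $X$ and $f\equiv zA_1=E+\eps^2\Delta$ are positive definite.
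Using $zA_0=E-u\Delta$ and expanding the squares, we find
\begin{equation}
a(zA_0)^2+(u+\delta)f^2
=z\big[E^2+au\Delta^2+\delta(2E\Delta+\eps^2\Delta^2)\big].
\end{equation}
Since $1-f^2=zX(1+f)$, this is equivalent to
\begin{equation}
z(aA_0^2+uA_1^2)+\frac\delta z
=\big[E^2+au\Delta^2\big]+\delta\big[2E\Delta+\eps^2\Delta^2+X(1+f)\big].
\label{eq:identity}
\end{equation}
The second bracket is positive definite term by term. For the first, put
$p=vS-\phi'S'$ and $q=yM\phi S'$, and apply Eq.~(\ref{eq:add}) with $m=0$
and 1:
\begin{equation}
E^2+au\Delta^2=\int db\,db'\,bb'\int_0^\pi\frac{d\theta}{\pi}
\big[p(b)p(b')+q(b)q(b')\cos\theta\big]J_0(k\rho).
\end{equation}
Condition (iii) states that $0\le q\le p$, so this weight is nonnegative as
well. Averaging over channels proves the representation
\begin{equation}
\boxed{\;z\,\Sigma(u)=\Fpi\Big[T(u)-\frac\delta z\Big],\qquad
T(u)=\int d\mu(\rho)\,J_0(k\rho),\qquad \mu\ge0 .\;}
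\label{eq:rep}
\end{equation}
All dependence on the vertex and on absorption resides in $\mu$.

Two further properties of $\mu$ will be needed. First, by (i), (ii) and
Appendix~\ref{app:field}, the weights in Eqs.~(\ref{eq:EDX}) are integrable
against $b\,e^{\eps'b}$ for some $\eps'>\eps$. Because $\rho\le b+b'$ in
Eq.~(\ref{eq:add}), it follows that $\int d\mu\,e^{\eps'\rho}<\infty$ for
some $\eps'>\eps$.

Second, as $yM<\eps$, all the integrals can be continued to $k=iyM$, where
$A_0$, $A_1$ and $\Delta$ are nonnegative. The left side of
Eq.~(\ref{eq:identity}) then yields
\begin{equation}
\int d\mu\,I_0(yM\rho)=1-\eta,\qquad
\eta=a\delta\,\big\langle\Delta(A_0+A_1)\big\rangle_{u=-a}\ge0 .
\label{eq:norm}
\end{equation}
In particular $T(u)\le1$ for $u\ge0$. The structure function that one would
infer with a point-like flux therefore satisfies
\begin{equation}
H(u)\equiv\frac{z^2\,\Sigma(u)}{u+a}
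=\Fpi\Big[1-\frac{z\,(1-T)}{u+a}\Big]\le\Fpi .
\label{eq:H}
\end{equation}

\subsection{Pion structure function as a supremum}

Suppose the spectrum is known in an aperture $0\le u\le U$. Let $w\ne0$ be
a continuous weight on this interval whose transform
$\tilde w(\rho)=\int_0^Udu\,wJ_0(k\rho)$ is nonnegative. Then
$\int du\,w/z=\int d\rho\,\rho\,\tilde wK_0(\eps\rho)>0$, and
Eq.~(\ref{eq:rep}) gives
\begin{equation}
F[w]\equiv-\frac{\int_0^U du\,w\,z\Sigma}{\delta\int_0^U du\,w/z}
=\Fpi\bigg[1-\frac{\int d\mu\,\tilde w}
{\delta\int d\rho\,\rho\,\tilde wK_0(\eps\rho)}\bigg]\le\Fpi .
\label{eq:Fw}
\end{equation}

To see that these bounds are exhaustive, take
$\tilde w=\rho^{2n}[2J_1(\xi)/\xi]^{2l}$ with $\xi=\rho\sqrt U/2l$ and
$3l>2n+2$. Each factor $2J_1(\xi)/\xi$ is the transform of a disk of radius
$\sqrt U/2l$, and $\rho^2$ acts as a Laplacian in $k$. Thus $w$ is
supported in the aperture, and it is continuous because $\tilde w$ is
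integrable in the plane. As $l\to\infty$, dominated convergence takes the
ratio in the square brackets of Eq.~(\ref{eq:Fw}) to
\begin{equation}
\frac{\eps^{2n+2}}{\delta\,4^n(n!)^2}\int d\mu\,\rho^{2n}
\le\frac{\eps^2}{\delta}\Big(\frac{\eps}{\eps'}\Big)^{2n}
\int d\mu\,e^{\eps'\rho},
\end{equation}
where we used $(2n)!\le4^n(n!)^2$. The right side vanishes as $n\to\infty$.
For every aperture, therefore,
\begin{equation}
\boxed{\;\Fpi=\sup_w F[w].\;}
\label{eq:sup}
\end{equation}
Analyticity alone implies that an exact spectrum determines $\Fpi$.
Positivity adds that every approximant is itself a bound, whatever the
range and strength of the absorption.

\section{Application to leading neutrons at HERA}
\label{sec:HERA}

\subsection{Combined H1 and ZEUS bound}

The data used in the global fits are integrated over $u$, up to
$U_1=0.04$~GeV$^2$ for H1 and $U_2=0.43(1-y)^2$~GeV$^2$ for ZEUS. For an
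aperture $U$, let $\ell=\ln(1+U/\eps^2)$ and
\begin{equation}
N=\int_0^U\!du\,\frac{u+a}{z^2}=\ell-\frac{\delta\,U}{\eps^2(U+\eps^2)},
\qquad \bar z=\frac{U-\delta\,\ell}{N},\qquad
\bar H=\frac1N\int_0^U\!du\,\Sigma .
\end{equation}
Here $\bar z$ and $\bar H$ are the averages of $z$ and $H$ over the
point-like flux, and $\bar H$ is directly measured. From Eq.~(\ref{eq:H}),
\begin{equation}
\frac{\Fpi-\bar H}{\bar z}
=\Fpi\,\frac{\int_0^Udu\,(1-T)/z}{\int_0^Udu\,(u+a)/z}.
\label{eq:mono}
\end{equation}
Appendix~\ref{app:mono} proves from Eqs.~(\ref{eq:rep}) and
(\ref{eq:norm}) that this ratio never increases with $U$. Comparing any two
apertures $U_1<U_2$, we obtain
\begin{equation}
\boxed{\;\Fpi\ge\bar H_1
+\frac{\bar z_1}{\bar z_2-\bar z_1}\,\big(\bar H_1-\bar H_2\big).\;}
\label{eq:two}
\end{equation}
The coefficient of $\bar H_1-\bar H_2$ cannot be increased. Indeed, $S=1$
and $V=e^{-\alpha z}$ give $\bar H=\Fpi[1-2\alpha\bar z+O(\alpha^2)]$,
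which for small $\alpha$ violates the inequality with any larger
coefficient. The bound also survives a background whose contributions $B_i$
to $\bar H_i$ satisfy $B_2/\bar z_2\ge B_1/\bar z_1$.

At $y=0.15$ one has $N=0.503$ and $\bar z=0.0551$~GeV$^2$ for H1, and
$N=1.848$ and $\bar z=0.1479$~GeV$^2$ for ZEUS. To the digits shown,
Eq.~(\ref{eq:two}) becomes
\begin{equation}
\Fpi\ge10.19\,F_2^{\rm LN(3)}\big|_{\rm H1}
-1.033\,F_2^{\rm LN(3)}\big|_{\rm ZEUS}.
\label{eq:HERA}
\end{equation}
Because the experiments use different bins, their data must be
interpolated. For this purpose alone we use the $t$-dependent exponential
fit of Ref.~\cite{MSMJ} for $y<0.2$, which has $\Lambda=0.863$~GeV and
$\chi^2_{\rm dof}=0.65$. Calling its structure function $F_{\rm fit}$ and
averaging $e^{-2\alpha z}$ over the two apertures, we find
$\bar H_1=0.841F_{\rm fit}$ and $\bar H_2=0.649F_{\rm fit}$. Where the two
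data sets overlap, this gives
\begin{equation}
\Fpi\gtrsim0.95\,F_{\rm fit}\approx0.079\,x_\pi^{-0.21}(1-x_\pi)
\qquad[Q^2=10~{\rm GeV}^2].
\label{eq:number}
\end{equation}
This number inherits the errors of the interpolation and of the data.
Relative errors on the H1 and ZEUS yields enter with weights 1.4 and
$-0.4$. Up to these errors, no vertex or absorption in our class can lower
the result of Ref.~\cite{MSMJ} by more than 5\%.

\subsection{Upper limits}

There is no upper bound of the same generality. Given $0<r<1$, multiply
each $S$ by a smooth nondecreasing function equal to $r$ for $b\le L$ and
to 1 for $b\ge2L$. For large $L$, condition (iii) is preserved, since
$yM\phi+\phi'\le0$ at large $b$ (Appendix~\ref{app:field}). As
$L\to\infty$, the amplitudes converge uniformly to $rA_0$ and $rA_1$. The
structure function $\Fpi/r^2$ then reproduces the original spectrum to any
accuracy in any finite aperture. The $\bar d-\bar u$ asymmetry cannot
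remove this ambiguity, because the inclusive convolution involves $V$ but
not $S$.

A limit on the rescattering cross section,
$4\pi\int db\,b\,\langle\Gamma\rangle\le\sigma$, together with the slope
$V_1=-V'(0)$, does give an upper bound. The function $(1-V)/z$ is $X$ for
$S=1$. It is therefore positive definite, and bounded for $u\ge0$ by its
value $V_1$ at the pole. With Eq.~(\ref{eq:field}), $|J_0|\le1$ and
$|J_1(x)|\le x/2$, we get $\langle A_j\rangle\ge1/z-V_1-d_j$, where
\begin{equation}
d_0=\int db\,b\,\langle\Gamma\rangle K_0(\eps b)
\le\frac{1-\xi K_1(\xi)}{\eps^2},\qquad
d_1=\int db\,b\,\langle\Gamma\rangle\frac{\eps bK_1(\eps b)}{2}
\le\frac{2-\xi^2K_2(\xi)}{2\eps^2},
\end{equation}
and $\xi^2=\eps^2\sigma/2\pi$. The inequalities hold because $K_0(x)$ and
$xK_1(x)$ decrease, so that a black disk maximizes both integrals. By the
Cauchy-Schwarz inequality,
$N^2\bar H\ge\Fpi\big[\int_0^Udu\,\langle aA_0+uA_1\rangle/z\big]^2$. Hence
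\begin{equation}
\Fpi\le\bar H\,\Big[1-V_1\bar z
-\frac{a\ell\,d_0+(U-\eps^2\ell)\,d_1}{N}\Big]^{-2},
\label{eq:upper}
\end{equation}
provided the bracket is positive.

For the H1 bin at $y=0.095$, take $\sigma=25$~mb and
$V_1\le1.5$~GeV$^{-2}$, about the slope inferred from $\bar d-\bar u$ with
the exponential vertex \cite{MSMJ}. The bracket is then at least 0.763 and
$\bar H=0.876F_{\rm fit}$, so that $\Fpi\lesssim1.5F_{\rm fit}$. A much
narrower interval can be obtained from the $u$ dependence of the spectrum.

\section{Two-sided extraction in future tagged DIS experiments}
\label{sec:TDIS}

Equations~(\ref{eq:norm}) and (\ref{eq:H}) show that $H$ has a pole at
$u=-a$, with residue $-\delta\,\eta\,\Fpi$. This is the familiar failure of
an absorbed cross section to vanish at $t=0$ \cite{KR,Williams}. The pole
lies between the data and the pion pole, and a polynomial extrapolation of
the absorption factor, as in Ref.~\cite{NSZ}, cannot represent it. We
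therefore use the Chew-Low extrapolation of $z^2\Sigma$. For points
$0\le u_0<\dots<u_n\le U$, with $n\ge2$ and $z_i=u_i+\eps^2$, it reads
\begin{equation}
F_n=\sum_{i=0}^n w_iH(u_i),\qquad
w_i=-\frac{u_i+a}{\delta}\prod_{j\ne i}\frac{z_j}{z_j-z_i}.
\label{eq:Fn}
\end{equation}

To bound its error, put $\Pi=\prod_iz_i$. Then $F_n$ is
$(-1)^{n+1}\Pi/\delta$ times the $n$th divided difference of $z\Sigma$. The
divided difference of $1/z$ is $(-1)^n/\Pi$. Equation~(\ref{eq:rep}) and
the mean value theorem give, for some $k_*$ in the aperture,
\begin{equation}
1-\frac{F_n}{\Fpi}=\frac\Pi\delta\,\frac{(-1)^nT^{(n)}(k_*^2)}{n!}
=\frac\Pi\delta\int d\mu\,\frac{(\rho^2/4)^n}{(n!)^2}\,j_n(k_*\rho),
\label{eq:err}
\end{equation}
where $j_n(x)=n!(2/x)^nJ_n(x)$ lies between $-\nu_n$ and 1. Its minimum
occurs at the first positive zero of $J_{n+1}$, and $\nu_3<0.03$,
$\nu_4<0.02$.

Write $[P]_n=(-1)^nP^{(n)}(0)/n!$, which is nonnegative if $P$ is positive
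definite. The last integral in Eq.~(\ref{eq:err}) lies between
$-\nu_n[T]_n$ and $[T]_n$. Equation~(\ref{eq:identity}) can be rearranged
as
\begin{equation}
T=\big\langle f^2+\delta\,X(1+f)
-a\,(2E\Delta+\eps^2\Delta^2-u\Delta^2)\big\rangle .
\end{equation}
All coefficients of the last parenthesis are nonnegative, so only the flip
amplitude is needed to bound $[T]_n$.

Expand $V=\sum_jV_j(-z)^j$ about the pole, and split
\begin{equation}
X=\frac{1-V}{z}-\int db\,b\,\frac{J_1(kb)}{k}\,\phi'\,\Gamma .
\end{equation}
The first term is a power series in $-u$ with nonnegative coefficients,
convergent beyond the pole. Its $j$th coefficient at $u=0$ is thus at most
the one at the pole, $V_{j+1}$. In the second term we expand $J_1$ and use
Eq.~(\ref{eq:field}). The result is $[X]_{j-1}\le V_j+\gamma_j$, with
\begin{equation}
\gamma_j=\frac{1}{(j-1)!\,j!}\int_0^\infty\!ds\,s^{j-1}\,
\eps bK_1(\eps b)\,\Gamma(b),\qquad s=\frac{b^2}{4}.
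\end{equation}
Let $c_0=1$, and let $c_j\ge V_j+\gamma_j$ in every channel. From $f=1-zX$
we have $0\le[f]_j\le c_j$. With $g_n=\sum_{j=0}^nc_jc_{n-j}$, this implies
$[f^2]_n\le g_n$ and $[X(1+f)]_n\le g_{n+1}$. Whenever $e_n<1$, we conclude
that
\begin{equation}
\boxed{\;\frac{F_n}{1+\nu_ne_n}\le\Fpi\le\frac{F_n}{1-e_n},\qquad
e_n=\frac\Pi\delta\,\big(g_n+\delta\,g_{n+1}\big).\;}
\label{eq:band}
\end{equation}
The only inputs are upper limits on $n+1$ moments of each profile. If
$c_j=O(\lambda^j)$ with $\lambda(\eps^2+U)<1$, the interval shrinks
geometrically with $n$.

The price is sensitivity to the data. Since $H\le\Fpi$, relative errors of
at most $\epsilon_{\rm exp}$ on the points change $F_n$ by at most
${\cal A}\,\epsilon_{\rm exp}\Fpi$, where ${\cal A}=\sum_i|w_i|$. A common
normalization error is not amplified. Appendix~\ref{app:nodes} constructs
the points that minimize ${\cal A}$, and shows that the minimum is
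\begin{equation}
{\cal A}=\cosh\big[(n-1)\theta_1+\theta_2\big],\quad
\cosh\theta_1=1+\frac{2\eps^2}{U},\quad
\cosh\theta_2=1+\frac{2a}{\delta}\Big(1+\frac{\eps^2}{U}\Big).
\label{eq:amp}
\end{equation}
The term $\theta_2$ grows with $y^2M^2/m_\pi^2$, which favors measurements
at $y<m_\pi/M$.

For a numerical illustration, allow any vertex obeying (i) with
\begin{equation}
(V_1,\dots,V_5)\le(4.5,\,14,\,50,\,180,\,650),
\label{eq:Vlim}
\end{equation}
in units of GeV$^{-2j}$. At $y=0.1$ this includes the $s$-exponential,
$t$-exponential, monopole and Regge vertices with the baseline cutoffs of
Ref.~\cite{JAM26}, $\Lambda=1.59$, 0.64, 0.57 and 0.92~GeV. At $y=0.05$ it
includes the last three. Allow also any absorption obeying (ii) and (iii)
with $\Gamma\le e^{-b^2/2B}$ and $B=10$~GeV$^{-2}$. This envelope has a
cross section of 49~mb, about twice the $\pi N$ value. The representation
$xK_1(x)=\int_0^\infty d\tau\,e^{-\tau-x^2/4\tau}$ gives
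\begin{equation}
\gamma_j\le\frac{(B/2)^j}{j!}\int_0^\infty\!d\tau\,e^{-\tau}
\Big(\frac{\tau}{\tau+B\eps^2/2}\Big)^j .
\end{equation}
For $y\ge0.05$ we have $B\eps^2/2>0.1$, so that
$(\gamma_1,\dots,\gamma_5)\le(4,\,8.5,\,12.3,\,13.6,\,12.2)$ in the same
units. Then $g_3+\delta\,g_4\le544$~GeV$^{-6}$ and
$g_4+\delta\,g_5\le2090$~GeV$^{-8}$, which leads to Table~\ref{tab:band}.

\begin{table}[t]
\caption{Bound $e_n$ on the model error in Eq.~(\ref{eq:band}), and
amplification ${\cal A}$ of experimental errors, for $n+1$ optimally placed
points.}
\begin{tabular}{c|c|c|c|c|c}\hline
~$y$~&~$\sqrt U$ (GeV)~&~$n$~&~$\Pi/\delta$ (GeV$^{2n}$)~&~$e_n$~&
~${\cal A}$~\\ \hline
0.05&0.3&3&$2.38\times10^{-4}$&13\%&6.8\\
0.05&0.3&4&$1.36\times10^{-5}$&~2.9\%~&17\\
0.05&0.2&4&$2.81\times10^{-6}$&0.6\%&63\\
0.10&0.2&3&$1.69\times10^{-4}$&9.2\%&50\\
0.10&0.2&4&$7.44\times10^{-6}$&1.6\%&220\\ \hline
\end{tabular}
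\label{tab:band}
\end{table}

In the second row, five points give $0.999\,F_4\le\Fpi\le1.030\,F_4$ for
the entire class, absorption included. This may be compared with the
20\%--25\% spread among a few vertices without absorption in
Ref.~\cite{MSMJ}. To benefit fully, the shape of the spectrum must be
measured to a few parts in a thousand.

\section{Conclusion}
\label{sec:end}

We have shown that, under conditions (i)--(iii), the $\pi NN$ vertex and
absorption enter the leading neutron spectrum through a single positive
measure. This allows a comparison of selected flux models to be replaced by
inequalities valid for all models in the class. The integrated HERA yields
give the lower bound (\ref{eq:HERA}), which contains no fitted parameter. A
spectrum resolved in transverse momentum gives the exact formula
(\ref{eq:sup}) and, with limits on a few moments, the interval
(\ref{eq:band}).

These results are statements about absorbed one-pion exchange, and are not
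theorems of QCD. Complex or spin-dependent rescattering is not included.
Other exchanges are covered only in part: Eq.~(\ref{eq:two}) tolerates the
backgrounds specified there, and a background in $\Sigma$ that is a
polynomial in $u$ of degree at most $n-2$ cancels from $F_n$. With the
integrated data our upper limit remains weak. The percent-level interval
awaits measurements at small $y$, corrected for transverse momentum
resolution, which would be a natural goal for tagged DIS at Jefferson Lab
and the Electron-Ion Collider.

\appendix

\section{Properties of the pion field}
\label{app:field}

Bessel functions without an argument are evaluated at $\eps b$. The
solution of Eq.~(\ref{eq:phi}) is $\phi=K_0\,m_<+I_0\,m_>$, with
$-\phi'=\eps(K_1m_<-I_1m_>)$, where
\begin{equation}
m_<=\int_0^bds\,s\,I_0(\eps s)\,v(s),\qquad
m_>=\int_b^\infty ds\,s\,K_0(\eps s)\,v(s),
\end{equation}
and $m_<(\infty)=V(0)=1$. As $v$ is nonincreasing,
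$m_<\ge v(b)\,bI_1/\eps$ and $m_>\le v(b)\,bK_1/\eps$, so that
$0\le-\phi'\le\eps K_1$. As $K_0/I_0$ decreases,
$I_1m_>\le I_0m_>\le K_0(1-m_<)$. This gives $\phi\le K_0$, together with
\begin{equation}
\eps K_1+\phi'\le\eps(K_0+K_1)(1-m_<),\qquad
-\phi'\ge\eps K_0\,(2m_<-1).
\end{equation}
By (i), $1-m_<$ vanishes exponentially. The first inequality then shows
that the weight of $X$, namely $(\eps K_1+\phi')-\phi'\Gamma$, decays at an
exponential rate greater than $\eps$. The second shows that
$-\phi'\ge yM\phi$ at large $b$.

Finally, $K_0\le K_1$ and the Wronskian $I_0K_1+I_1K_0=1/\eps b$ imply
$\eps bK_0(I_0+I_1)\le1$. Since $I_0+I_1$ increases,
\begin{equation}
\eps\phi+\phi'\le\eps(I_0+I_1)\,m_>\le\int_b^\infty ds\,v(s).
\end{equation}
Multiplying by $yM/\eps<1$ and using $\phi'\le0$ completes the proof of
Eq.~(\ref{eq:field}).

\section{Monotonicity in the aperture}
\label{app:mono}

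We first show that $4J_1(x)/x-J_0(x)\le1$ for $x>0$. The left side equals
$J_0+2J_2=1-2\sum_{m\ge2}J_{2m}$. For $x\le7.5$, which is below the first
positive zero of $J_4$, every term of the sum is nonnegative. For $x>7.5$,
the bounds $|J_1|\le1$ and $J_0>-0.41$ suffice.

Let $G=1-T=G_0+G_1$, where $G_0=1-T(0)$ and
$G_1(u)=\int d\mu\,[1-J_0(k\rho)]$. Since
$\int_0^Udu\,J_0(k\rho)=2UJ_1(x)/x$ with $x=\rho\sqrt U$, the inequality
above gives $\int_0^Udu\,G_1\ge UG_1(U)/2$. Put $m_2=\int d\mu\,\rho^2/4$.
Then $G_1(U)\le Um_2$, while Eq.~(\ref{eq:norm}) and $I_0(x)\ge1+x^2/4$
give $G_0\ge am_2$. Therefore
\begin{equation}
(U+a)\int_0^U\!du\,G-G(U)\int_0^U\!du\,(u+a)
\ge\frac U2\big[UG_0-aG_1(U)\big]\ge0 .
\end{equation}
The ratio $\int_0^Udu\,G\big/\int_0^Udu\,(u+a)$ is thus at least
$r\equiv G(U)/(U+a)$ for every $U$, and so it is nonincreasing.
Consequently $W(u)=\int_0^udu'\,[G-r(u'+a)]\ge0$ for all $u\le U$.
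Integrating by parts,
\begin{equation}
\int_0^U\!du\,\frac{G-r(u+a)}{z}
=\frac{W(U)}{U+\eps^2}+\int_0^U\!du\,\frac{W}{z^2}\ge0 .
\end{equation}
The ratio of integrals in Eq.~(\ref{eq:mono}) is therefore at least $r$,
which is the ratio of its integrands at $u=U$. Its derivative with respect
to $U$ is nonpositive, as claimed.

\section{Optimal sampling points}
\label{app:nodes}

We apply the classical rational Chebyshev functions \cite{BE}. Set
$\omega=\cos\chi=1-2u/U$ and $\zeta=1+2a/U$, and define $\psi\in[0,\pi]$ by
\begin{equation}
\cos\psi=\frac{\zeta\omega-1}{\zeta-\omega},\qquad
\sin\psi=\frac{\sqrt{\zeta^2-1}\,\sin\chi}{\zeta-\omega}.
\end{equation}
The phase $\Theta=(n-1)\chi+\psi$ increases from 0 to $n\pi$ across the
aperture. Choose $u_i$ by $\Theta=i\pi$. The function $R=\cos\Theta$ is a
polynomial of degree $n$ in $u$ divided by $u+a$. At the pion pole
$\omega=\cosh\theta_1$ and $\cos\psi=-\cosh\theta_2$, and the addition
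formula gives $R=-\cosh[(n-1)\theta_1+\theta_2]$.

Any linear estimator that is exact when $(u+a)H$ is a polynomial of degree
at most $n$ must return this value when applied to $R$. Since $|R|\le1$ in
the aperture, the sum of the moduli of its weights is at least the value in
Eq.~(\ref{eq:amp}). At the chosen points $R=(-1)^i$, and the weights
(\ref{eq:Fn}) also alternate in sign, so equality holds.

The chosen points are the zeros of $(\zeta-\omega)\sin\chi\sin\Theta$. This
is a polynomial in $\omega$ of degree $n+1$ with leading coefficient
$-2^{n-2}(\zeta+\sqrt{\zeta^2-1})$. Evaluating it at the pole gives the
product used in Table~\ref{tab:band},
\begin{equation}
\frac\Pi\delta=4\Big(\frac U4\Big)^n\,
\frac{\sqrt{{\cal A}^2-1}\,\sinh\theta_1}{\zeta+\sqrt{\zeta^2-1}}.
\end{equation}

\end{document}
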